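# The Optimal Quiescence Time for Maintaining Sparse Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract**

Elkin gave a fully dynamic distributed algorithm that maintains a $(2t-1)$-spanner of expected size $O(t\cdot n^{1+1/t})$ against an oblivious adversary, with quiescence time $3t$. He proved a lower bound of $\lfloor 2t/3\rfloor$, and asked to close the gap and to handle an *adaptive* adversary.

We close the gap for messages of logarithmic size. The optimal quiescence time for spanners of size $O(n^{1+1/t})$ is *exactly* $t$ for $t=o(\sqrt{\log n})$, and is $t-O(t^2/\log n)$ in the entire range $t\le\log n$. The lower bound does not use the Erdős girth conjecture. We show that a randomized algorithm that runs for $r$ rounds with $b$-bit messages must keep $\Omega(n\cdot(n/b^{O(1)})^{1/r})$ edges, even if it only has to preserve connectivity, and even if it may err.

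We attain quiescence time $t$ and expected size $O(n^{1+1/t})$ in asynchronous networks against an oblivious adversary. In synchronous networks we attain the same bounds against an adaptive adversary that sees all past coin tosses.

## 1 Introduction

### 1.1 Discussion and Main Results

Consider a network whose links appear and crash over time, and whose processors have to maintain a sparse spanner. The *quiescence time* of an algorithm is the time it needs, after the last topology update, to restore a correct spanner.

Elkin [12] devised an algorithm with $O(\log n)$-bit messages and quiescence time $3t$ that maintains a $(2t-1)$-spanner. Its size is $O(t\cdot n^{1+1/t})$ in expectation or, with another choice of parameters, $O((t\log n)^{1-1/t}n^{1+1/t})$ with high probability. The updates must be oblivious of the coin tosses. For constant $t$ he also proved a lower bound of $\lfloor 2t/3\rfloor$, which rises to $t-1$ under the Erdős girth conjecture. His first two open questions ask for the optimal quiescence time, and for an algorithm that withstands a stronger adversary.

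The *static* upper bounds have since improved. Derbel et al. [10] construct a $(2t-1)$-spanner with $O(t\cdot n^{1+1/t})$ edges deterministically in $t$ rounds, using large messages. Building on [17, 18], Elkin and Neiman [13] and Forster, Grösbacher and de Vos [15] obtain expected size $O(n^{1+1/t})$ in $t$ rounds with small messages. Baswana, Khurana and Sarkar [6] reduce the amortized communication per update in synchronous dynamic networks. In the centralized model, the construction of [13] was made dynamic in [14], and adaptive adversaries are treated in [7, 9].

The known lower bounds on the number of rounds rest on dense graphs of high girth. Derbel et al. [10] show that $t$ rounds are needed for $t\in\{2,3,5\}$, but for general $t$ this method is tight only under the girth conjecture. (The lower bound of Robinson [19] concerns total communication.)

We prove the following results.

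1. **An unconditional tight lower bound** (Theorem 6.6). An $r$-round algorithm with $b$-bit messages, $b\ge\log n$, that preserves connectivity with probability $2/3$ needs $\frac1{20}n(n/b^{21})^{1/r}$ edges. Hence size $O(n^{1+1/t})$ with $O(\log n)$-bit messages requires $t$ rounds whenever $t=o(\sqrt{\log n})$, even in a static network. For larger $t$ it requires $t-O(t^2/\log n)$ rounds, and a loss of this order is unavoidable.

2. **A matching algorithm** (Theorem 4.2). Quiescence time $t$ and expected size $O(n^{1+1/t})$ are attainable in asynchronous networks. This is a short dynamization of [13, 15].

3. **An adaptive adversary** (Theorem 5.2). In synchronous networks the same time and size are attainable, still with $O(\log n)$-bit messages, against an adversary that sees the entire state of the network.

| | Time | Size | Messages | Setting |
|---|---|---|---|---|
| [12] | $3t$ | expected $O(tn^{1+1/t})$ | $O(\log n)$ bits | dynamic, oblivious |
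| [10] | $t$ | $O(tn^{1+1/t})$ | large | static, deterministic |
| [15] | $t$ | expected $O(n^{1+1/t})$ | $O(\log n)$ bits | static |
| **New** | $t$ | expected $O(n^{1+1/t})$ | $O(\log n)$ bits | dynamic, oblivious, asynchronous |
| **New** | $t$ | expected $O(n^{1+1/t})$ | $O(\log n)$ bits | dynamic, adaptive, synchronous |
| Lower bound [12] | $\lfloor 2t/3\rfloor$ | $\tilde O(n^{1+1/t})$ | large | static |
| **New lower bound** | $t$ | $\tilde O(n^{1+1/t})$ | up to $n^{1/(22t)}$ bits | static, bounded error |

Table 1: Known and new bounds. The lower bounds are stated for constant $t$.

Our algorithms do not subsume every feature of [12]. We bound the number of messages only in synchronous networks, and we give no stretch guarantee while updates keep arriving. The algorithm for an adaptive adversary communicates in every round.

### 1.2 Our Techniques

Both algorithms use the random shifts of Miller, Peng and Xu [18]. Against an adaptive adversary it is natural to start a fresh copy of a static algorithm in every round (compare [3, 4]), but this multiplies the message size by $t$. We couple the $t$ overlapping copies so that a single label per vertex serves all of them.

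The lower bound uses a random graph with *many* short cycles, and shows that small messages cannot detect them. We build a second instance in which a given edge is a bridge, by joining two copies of the graph, as in the crossing argument of [2]. We show that the endpoints of the edge can tell the instances apart only if they can name a vertex that both of them see.

Naming such a vertex resembles set disjointness, and we use an information argument in the spirit of [5, 8]. The main obstacle is that the two views are strongly correlated, since they share whole subtrees. We overcome it by reducing to a *locally shortest* path between the endpoints. For each length of this path we hide one layer of edges on each side and reveal everything else. The hidden parts are then independent.

### 1.3 The Structure of the Paper

Section 2 fixes the model, and Section 3 analyzes the underlying static construction. Sections 4 and 5 contain the two dynamic algorithms. Section 6, which can be read right after Section 2, contains the lower bound.

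## 2 Preliminaries

The network is an undirected unweighted graph on $n$ vertices with distinct identifiers $I(v)\in\{1,\dots,n\}$. A vertex knows $n$ and its degree, and refers to its edges by port numbers. It is not told the identifiers of its neighbors. Each vertex $v$ outputs a set $Sp(v)$ of incident edges, and $H=\bigcup_v Sp(v)$. The set $H$ is a *$(2t-1)$-spanner* if the endpoints of every edge are within distance $2t-1$ in $H$. We assume $2\le t\le\log n$, with logarithms to base 2.

In a *synchronous* network the graph $G_s$ of round $s$ is fixed first. The vertices then toss coins, send messages, receive messages and update their outputs.

In an *asynchronous* network messages arrive in FIFO order within one time unit, and local computation takes no time. Messages on a crashing edge are lost. Both endpoints are notified of an update when it occurs. (If notifications may take a time unit, our upper bound grows by one.)

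An algorithm has *quiescence time* at most $r$ if $H$ is a spanner whenever the graph has been unchanged for the last $r$ rounds or time units. An *oblivious* adversary chooses the updates independently of the coin tosses. An *adaptive* adversary chooses $G_s$ knowing everything that happened before round $s$.

## 3 The Static Construction

This section restates the construction of [13, 15, 17] in a form general enough for both algorithms.

### 3.1 Tokens and Keys

Fix a graph $G$ and $p\in(0,1)$. We are given a finite set of *tokens*. A token $x$ has an *origin* $o(x)\in V$, a *height* $h(x)\in\{0,\dots,t-1\}$, and a *priority* $pr(x)$ from a totally ordered set. The priority determines the origin, and the height and priority together determine the token. Each token is *alive* independently with probability $q(x)$. Some tokens are called *top*. We require three properties.

- **(T1)** Every vertex is the origin of a token of height 0 that is always alive.
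- **(T2)** For every non-top token $x$ there is a token $x^+$ of the same priority, with $h(x^+)=h(x)+1$ and $q(x^+)\ge p\cdot q(x)$.
- **(T3)** Top tokens have $q(x)=p^{t-1}$, and no two of them have the same origin and height.

The *key of $x$ at $v$* is the pair $(h(x)-dist(o(x),v),\,pr(x))$. Its first coordinate is its *level*. Keys are compared lexicographically, and tokens from other connected components are ignored. Let $\kappa(v)$ be the largest key at $v$ of an alive token. The origin of this token is the *center* $c(v)$.

**Selection rule.** The vertex $v$ considers its neighbors $w$ with $\kappa(w)\ge\kappa(v)$. For each center that occurs among them, it inserts into $Sp(v)$ an edge to a neighbor of largest key with this center.

### 3.2 The Size of the Spanner

**Lemma 3.1** *For every $v$ and $\lambda\ge1$, with probability at least $1-2\exp(-\lambda)$ we have $|Sp(v)|\le 24\lambda/p+12np^{t-1}$.*

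**Proof:** The *mass* of a set of tokens is the sum of their probabilities. Let $(\ell,y)$ be the largest key at $v$ such that the set $S$ of tokens with key at least $(\ell,y)$ has mass at least $\lambda$. If there is no such key, take the smallest key. The mass of $S$ is at most $\lambda+1\le2\lambda$. With probability at least $1-\exp(-\lambda)$ the set $S$ contains an alive token (in the second case by (T1)), and then $\kappa(v)\ge(\ell,y)$.

Let $S'$ be the set of tokens with key at least $(\ell-1,y)$ at $v$. If $w$ is a neighbor with $\kappa(w)\ge\kappa(v)\ge(\ell,y)$, then the token that defines $\kappa(w)$ lies in $S'$. So $|Sp(v)|$ is at most the number of alive tokens in $S'$.

The map $x\mapsto x^+$ injects the non-top tokens of $S'$ into $S$, so their mass is at most $2\lambda/p$. A top token of $S'$ lies in $S$ or has level $\ell$ or $\ell-1$. By (T3), the top tokens of $S'$ have mass at most $2\lambda+2np^{t-1}$. Thus $S'$ has mass at most $M=4\lambda/p+2np^{t-1}$. By the Chernoff bound, it contains $6M$ or more alive tokens with probability at most $2^{-6M}\le\exp(-\lambda)$. ∎

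Integrating over $\lambda$ gives the first bound below. Taking $\lambda=\Theta(\log n)$ gives the second.

**Corollary 3.2** *For $p=n^{-1/t}$ the expected size of $H$ is $O(n^{1+1/t})$. For $p=((\log n)/n)^{1/t}$ and any constant $c$, with probability at least $1-n^{-c}$ every set $Sp(v)$ has $O(n^{1/t}\log^{1-1/t}n)$ edges.*

### 3.3 The Stretch Guarantee

**Lemma 3.3** *The set $H$ is always a $(2t-1)$-spanner of $G$.*

**Proof:** By (T1), the level of every $\kappa(v)$ lies in $\{0,\dots,t-1\}$. Let $\kappa(v)=(\ell,y)$ and $c(v)\ne v$, and let $w$ follow $v$ on a shortest path to $c(v)$. Then $\kappa(w)\ge(\ell+1,y)$. Equality holds, since a larger key at $w$ would give a larger key at $v$. So $v$ selects an edge to a neighbor with the same center and a higher level. Following such edges, we reach $c(v)$ within $t-1$ steps.

Now let $(v,w)$ be an edge with $\kappa(w)\ge\kappa(v)$. The vertex $v$ selects an edge to some $w'$ with $c(w')=c(w)$. Hence $dist_H(v,w)\le1+2(t-1)$. ∎

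## 4 An Asynchronous Fully Dynamic Algorithm

### 4.1 The Algorithm

To *draw a radius*, a vertex tosses one coin for each $k\in\{0,\dots,t-1\}$, which succeeds with probability $p^k$. The radius is the largest successful $k$. A *label* is a pair $(k,i)$, where $k\in\{0,\dots,t-1\}$ and $i$ is an identifier.

**Algorithm 1** (for a vertex $v$). Draw a radius $rad(v)$ once. For every incident edge, store the last label received over it, and erase this label if the edge crashes. Initially, and after every batch of simultaneous events, do the following.

1. Set $P(v)$ to the maximum of $(rad(v),I(v))$ and of all pairs $(k-1,i)$ such that $(k,i)$ is a stored label with $k\ge1$.
2. Send $P(v)$ over every new edge. If $P(v)$ has changed, send it over all edges.
3. Apply the selection rule, using $P(v)$ and the stored labels as keys.

### 4.2 The Analysis

Introduce a token $(z,k)$ for every vertex $z$ and every $k\le t-1$. It has origin $z$, height $k$ and priority $I(z)$. It is alive if the $k$th coin of $z$ succeeded, and it is top if $k=t-1$. Properties (T1)–(T3) hold. Suppose that no update occurs after time $\alpha$, and let $\kappa$ denote the keys in the final graph.

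**Lemma 4.1** *From time $\alpha+t$ on, the label of every vertex $v$, and every stored copy of it, equals $\kappa(v)$.*

**Proof:** Two labels *agree above $k$* if they are equal or both have first coordinate less than $k$. We show by induction on $j\le t-1$ that from time $\alpha+j$ on, $P(v)$ and $\kappa(v)$ agree above $t-1-j$ for every $v$. For $j=0$, each of them has first coordinate $t-1$ exactly when $rad(v)=t-1$, and then both equal $(t-1,I(v))$.

The label that $w$ holds at time $\alpha+j$ has been sent over all its edges by that time. So from time $\alpha+j+1$ on, every stored copy of $P(w)$ is a value that $w$ held at time $\alpha+j$ or later. It therefore agrees with $\kappa(w)$ above $t-1-j$. The keys $\kappa$ satisfy the recurrence of Step 1, which lowers first coordinates by one. This proves the induction step.

Thus all labels are correct from time $\alpha+t-1$ on, and all copies are correct one time unit later. ∎

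Together with Section 3, this yields the following theorem.

**Theorem 4.2** *Algorithm 1 maintains a $(2t-1)$-spanner in a synchronous or asynchronous fully dynamic network, with quiescence time $t$. It uses $O(\log n)$-bit messages and $O(deg(v)\log n)$ bits of space at $v$. Against an oblivious adversary, the size after quiescence is $O(n^{1+1/t})$ in expectation, or $O(n^{1+1/t}\log^{1-1/t}n)$ with high probability, depending on $p$. No messages are sent after quiescence. In a synchronous network at most $2t|E|$ messages are sent after the last update.*

## 5 Coping with an Adaptive Adversary

### 5.1 The Algorithm

We now assume a synchronous network and let each vertex draw a new radius in every round. A label $(k,i)$ of round $s$ *expires* at round $s+k$. Passing it on as $(k-1,i)$ in round $s+1$ does not change its expiry.

**Algorithm 2** (for a vertex $v$, in round $R$).

1. Draw a fresh radius $rad_R(v)$.
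2. Set $P_R(v)$ to the maximum of $(rad_R(v),I(v))$ and of all pairs $(k-1,i)$ such that $k\ge1$ and $(k,i)$ is $P_{R-1}(v)$ or was received in round $R-1$.
3. Send $P_R(v)$ to all neighbors, and receive their labels.
4. Let $w$ be $v$ itself, or a neighbor whose edge was present in each of the last $t$ rounds. Find the first $s\in\{R-t+1,\dots,R\}$ for which $P_s(w)=(k,i)$ satisfies $s+k\ge R$. Assign to $w$ the key $(R-s,\,(s+k,i))$, whose center is the vertex with identifier $i$.
5. Apply the selection rule to these keys.

The round $s$ in Step 4 exists, since $s=R$ qualifies. The algorithm uses only differences of round numbers, so it needs no global clock.

### 5.2 The Analysis

Fix $R\ge t$, and let $Q_R$ be the event that $G_{R-t+1}=\dots=G_R$. Introduce a token $(z,s,k)$ for every vertex $z$ and all $s,k$ with $s\le R\le s+k$ and $k\le t-1$. It has origin $z$, height $R-s$ and priority $(s+k,I(z))$. It is alive if the $k$th coin of $z$ in round $s$ succeeded, and it is top if $k=t-1$.

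Properties (T1)–(T3) hold, with $(z,s,k)^+=(z,s-1,k+1)$. Every token has $s\ge R-t+1$. Let $\kappa$ denote the keys of these tokens in the graph $G_{R-t+1}$.

**Lemma 5.1** *On the event $Q_R$, Step 4 of round $R$ assigns the key $\kappa(w)$ to every vertex $w$.*

**Proof:** For $R-t\le s\le R$, let $\mathcal T_s(w)$ be the set of alive tokens $(z,s',k)$ with $s'+dist(z,w)\le s$. We claim that $P_s(w)$ expires at round $R$ or later if and only if $\mathcal T_s(w)\ne\emptyset$. Moreover, in that case its expiry and identifier form the largest priority in $\mathcal T_s(w)$.

For $s=R-t$ the set is empty and every label expires before round $R$, whatever the adversary did earlier. For larger $s$, the set $\mathcal T_s(w)$ is the union of the alive tokens $(w,s,k)$ and of the sets $\mathcal T_{s-1}(w')$, where $w'$ is $w$ or a neighbor of $w$. Step 2 takes the maximum over the same sources, and it compares labels by expiry and then by identifier. A label of round $s-1$ that expires at round $R$ or later has a positive first coordinate, so it takes part in this maximum. The claim follows by induction.

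Consequently Step 4 finds the minimum $s$ of $s'+dist(z,w)$ over the alive tokens, and the largest priority among the tokens that attain it. Since $R-s=(R-s')-dist(z,w)$ for these tokens, the result is $\kappa(w)$. ∎

The adversary fixes $G_{R-t+1}$ before any of the coins that define $\kappa$ are tossed. So, conditionally on the history up to that moment, Corollary 3.2 applies to the spanner of $G_{R-t+1}$ defined by $\kappa$. On $Q_R$, this spanner is the output $H_R$ of round $R$. We have proved the following theorem.

**Theorem 5.2** *Algorithm 2 maintains a $(2t-1)$-spanner in a synchronous fully dynamic network, with quiescence time $t$. It sends one $O(\log n)$-bit message per edge, direction and round, and uses $O(t\cdot deg(v)\log n)$ bits of space at $v$. Against an adaptive adversary, the following hold for every round $R$.*

1. *For $p=n^{-1/t}$, we have $\mathbb E[\,|H_R|\cdot\mathbf 1_{Q_R}]=O(n^{1+1/t})$.*
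2. *For $p=((\log n)/n)^{1/t}$ and any constant $c$, with probability at least $1-n^{-c}$ either $Q_R$ fails or $|H_R|=O(n^{1+1/t}\log^{1-1/t}n)$.*

**Remark:** Part 2 holds simultaneously for polynomially many rounds, so it also covers an adversary that decides adaptively when to stop. In both algorithms one may truncate each $Sp(v)$ at the bound of Corollary 3.2. The size bound then holds at all times, and the stretch guarantee holds with high probability after quiescence.

## 6 Lower Bounds

Let $n$ be sufficiently large, and let $r\ge1$ and $b\ge\log n$ be integers. Let $\Pi$ be a static synchronous algorithm that runs for $r$ rounds with messages of at most $b$ bits. It may use private and shared coins. We say that $\Pi$ *drops* an edge if neither endpoint selects it. Set
$$D=\lfloor (n/b^{21})^{1/r}\rfloor,\quad N=\lfloor n/(4D)\rfloor,\quad \epsilon=D^r/n,\quad m=b^{10},\quad K=(\lceil\log n\rceil+1)\,r .$$
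Until Section 6.5 we assume $D\ge3$. Then $r\le\log n\le b$, $\epsilon\le b^{-21}$, $K=O(b^2)$, and $N\ge n/(5D)\ge b^{21}/5$.

### 6.1 The Instances

The vertex set $V$ consists of classes $L_1,\dots,L_D,R_1,\dots,R_D$, each of size $N$. For each pair $(i,j)$ we place an independent uniformly random perfect matching between $L_i$ and $R_j$, and say that its edges have *color* $(i,j)$. Such an edge has port $j$ in $L_i$ and port $i$ in $R_j$. The resulting graph $G$ is a random lift [1] of $K_{D,D}$.

Since $|V|\le n/2$, we may regard the pairs in $V\times\{\pm1\}$ as distinct identifiers. Choose *tags* $\sigma\in\{\pm1\}^V$ uniformly and independently of $G$. In the *plain instance* the graph is $G$, and the vertex $z$ has identifier $(z,\sigma_z)$. In all instances, unused identifiers belong to isolated vertices.

Fix a vertex $u\in\bigcup_iL_i$ and one of its ports, and let $e=(u,v)$ be the edge at this port. We condition on $v$ throughout. Put $G'=G-e$. *All distances in Sections 6.1–6.4 refer to $G'$.*

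The *bridge instance* consists of two copies of $G'$, the first with tags $\sigma$ and the second with tags $-\sigma$. One more edge joins $u$ in the first copy to $v$ in the second, through the ports of $e$. The other copies of $u$ and $v$ have degree $D-1$, and their ports are numbered arbitrarily.

Call $G$ *typical* if

(a) $dist(u,v)>r$, and

(b) for $w\in\{u,v\}$ and every $z$ with $dist(w,z)=r$, the shortest paths from $w$ to $z$ use at most $K$ edges in total.

**Lemma 6.1** *The graph $G$ is typical with probability $1-O(1/b)$.*

**Proof:** Expose the edges one at a time. As long as at most $K$ edges are exposed, an unexposed edge at a given port leads to a given vertex with probability at most $2/N$. A path of length $\ell$ between two given vertices is specified by its first $\ell-1$ ports, because the class of its end determines the last port. So (a) fails with probability at most $\sum_{\ell\le r}D^{\ell-1}\cdot2/N\le20\epsilon$.

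Suppose that (b) fails for $w$ and $z$, and put $k=\lceil\log n\rceil$. Start with one shortest path from $w$ to $z$. While the current subgraph has at most $K$ edges, another shortest path has an edge outside it. That path contains an *ear*: a subpath whose ends are in the subgraph, and whose edges and inner vertices are not. Ears have length at most $r$, so we can add $k$ of them in succession.

The first path has at most $D^r$ port sequences. An ear is specified by its two ends in the current subgraph and by all its ports but the last, in at most $(K+1)^2\cdot2D^{r-1}$ ways. Its last edge is new and must reach a prescribed vertex. Hence (b) fails with probability at most
$$2D^r\left(4(K+1)^2D^{r-1}/N\right)^k\le 2n\left(20(K+1)^2\epsilon\right)^k\le 2n\cdot4^{-k}\le2/n .$$
Finally, $b\le n$. ∎

The *view* $X$ of $u$ is the set of edges of $G'$ with an endpoint within distance $r-1$ of $u$. Let $V(X)$ be the set of vertices within distance $r$ of $u$. Define $Y$ and $V(Y)$ in the same way for $v$, and let $O=V(X)\cap V(Y)$.

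Fix all coins of $\Pi$. Give $X$ and tags on $V(X)$ to Alice, and give $Y$ and tags on $V(Y)$ to Bob. Alice computes the state of each $z\in V(X)$ after round $s$, for all $s\le r-dist(u,z)$. An initial state is determined by the identifier, the coins and the degree $D$. Bob supplies the messages that $u$ receives over $e$, and he acts symmetrically. (If (a) fails, a player may lack some messages, and treats them as empty.) At the end each player announces whether its endpoint selects $e$.

We call this protocol the *simulation*. Its transcript has a fixed length $T=O(rb)=O(b^2)$. Suppose that (a) holds. If both players use the tags $\sigma$, the simulation reproduces the behavior of $\Pi$ on $e$ in the plain instance. If Alice uses $\sigma$ and Bob uses $-\sigma$, it reproduces the behavior of $\Pi$ on the bridge.

### 6.2 A Bound for Independent Inputs

**Lemma 6.2** *Suppose that Alice and Bob have independent inputs. Alice's input determines independent variables $\alpha_f$, and Bob's determines independent variables $\beta_g$. Each variable is uniform on a set of at least $m$ values. Let $\Gamma$ be a fixed bipartite graph of maximum degree at most $K$ between the pairs $(f,\alpha)$ and the pairs $(g,\beta)$.*

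*Then a deterministic $B$-bit protocol outputs an edge $((f,\alpha),(g,\beta))$ of $\Gamma$ with $\alpha_f=\alpha$ and $\beta_g=\beta$ with probability at most $16K(B+2)/m$. Here the output is a function of the transcript.*

**Proof:** Append two bits with which the players confirm their halves of the output, and let $\pi$ be the resulting transcript. Call $(f,\alpha)$ *true* if $\alpha_f=\alpha$. Say that it *becomes heavy* at the first prefix of $\pi$ at which its conditional probability of being true is at least 8 times its initial probability. Use the same terms for Bob. If the protocol succeeds, both output pairs are true and become heavy.

Given any prefix, the inputs are still independent, and each bit changes the conditional distribution of only one input. So two pairs $i$ and $j$ adjacent in $\Gamma$ cannot become heavy at the same step. If $i$ becomes heavy first, then at that moment $j$ is true with conditional probability at most $8/m$, independently of whether $i$ is true. Summing over the edges of $\Gamma$, the probability of success is at most
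$$\frac{8K}{m}\sum_i\mathbb P(i\text{ is true and becomes heavy}),\tag{1}$$
where $i$ ranges over the pairs of both players.

Let $\varphi(y)=y\ln y-y+1$. This function is convex and nonnegative, and $\varphi(y)\ge y$ for $y\ge8$. Fix $f$, and let $\rho$ be the initial probability of each value of $\alpha_f$. Let $x_\alpha$ be the martingale of conditional probabilities of $(f,\alpha)$. Let $x^*_\alpha$ be its value when the pair becomes heavy, or its final value if this never happens. By optional stopping and convexity, the mutual information (in nats) satisfies
$$I(\alpha_f;\pi)=\sum_\alpha\rho\,\mathbb E\,\varphi(x_\alpha^{\rm final}/\rho)\ \ge\ \sum_\alpha\rho\,\mathbb E\,\varphi(x^*_\alpha/\rho)\ \ge\ \sum_\alpha\mathbb E\big[x^*_\alpha\cdot\mathbf 1_{(f,\alpha)\text{ becomes heavy}}\big].$$
The last expectation is the probability that $(f,\alpha)$ is true and becomes heavy. Since the $\alpha_f$ are independent, $\sum_fI(\alpha_f;\pi)$ is at most the entropy of $\pi$, and hence at most $B+2$. The same holds for Bob, so the sum in (1) is at most $2(B+2)$. ∎

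### 6.3 Finding a Common Vertex

**Lemma 6.3** *Consider a deterministic protocol with inputs $X$ and $Y$ that uses $O(b^3)$ bits. The probability that $G$ is typical and the protocol outputs a vertex of $O$ is $O(b^{-4})$.*

**Proof:** The proof has four steps.

**Step 1: Passing to a taut walk.** Having found $z\in O$, the players announce shortest paths from $u$ to $z$ and from $z$ to $v$. These form a walk $(w_0=u,\dots,w_\ell=v)$ with $\ell\le2r$. If some $w_i\in V(X)$ has $dist(u,w_i)<i$, Alice replaces the prefix up to $w_i$ by a shorter one. Bob does the same with suffixes.

After at most $2r$ replacements the walk is *taut*: every $w_i\in V(X)$ has $dist(u,w_i)=i$, and every $w_i\in V(Y)$ has $dist(v,w_i)=\ell-i$. This costs $O(r^2\log n)$ bits, so the total is still $B=O(b^3)$.

The length $\ell$ is odd, because $G$ is bipartite. If $G$ is typical, it follows that $\ell=r+h$ with $1\le h\le r-1$. Fix $h$. It suffices to show that the probability that $G$ is typical and the protocol produces a taut walk of length $r+h$ is $O(KB/m)$. Indeed, $rKB/m=O(b^{-4})$.

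For such a walk, tautness gives
$$dist(u,w_{h-1})=h-1,\quad dist(u,w_h)=h,\quad dist(v,w_h)=r,\quad dist(v,w_{h-1})>r.\tag{2}$$
The symmetric statements hold for $w_{r+1}$ and $w_r$.

**Step 2: Hiding one layer.** For each color, partition the edges of $G'$ of that color uniformly at random into groups of prescribed sizes between $m$ and $2m$. Distinct edges of the same group are *mates*. The set of endpoints of a group, together with its color, is a *block*. Given all blocks, the matchings inside them are independent and uniform. The protocol does not see the partition, which serves only the analysis.

For $w\in\{u,v\}$ define three sets:

- $U_w$ is the set of vertices within distance $h-1$ of $w$.
- $Z_w$ is the union of $U_w$ and of all blocks that meet $U_w$.
- $T_w$ is the set of vertices within distance $r-h-1$ of $Z_w$.

The set $Z_w$ contains every vertex within distance $h$ of $w$. So $T_w$ contains every vertex within distance $r-1$ of $w$.

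A block *belongs to Alice* if it is disjoint from $T_v$ and contains exactly one vertex of $U_u$, this vertex being at distance exactly $h-1$ from $u$. Bob's blocks are defined symmetrically. Alice's blocks lie in $Z_u\subseteq T_u$, so no block belongs to both players. All other blocks, and their edges, are *public*.

We claim that rematching the non-public blocks arbitrarily does not change this classification. These blocks contain no vertex within distance $h-2$ of $u$ or $v$. So the sets $U_w$, the distances from $w$ to the vertices of $U_w$, and the sets $Z_w$ do not change.

Next consider a shortest path from $Z_u$ of length at most $r-h-1$, before or after the rematching. It uses no edge of a block of Alice, since such an edge has both ends in $Z_u$. Nor does it use an edge of a block of Bob. Otherwise the first such edge would be reached along public edges, and would have an end in the original $T_u$. Hence $T_u$ does not change, and by symmetry neither does $T_v$. This proves the claim.

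Let $\mathcal D$ consist of the blocks, their classification, and the public edges. By the claim, given $\mathcal D$ the non-public matchings are independent and uniform. Every edge of $X$ has an end in $T_u$, so $X$ is determined by $\mathcal D$ and Alice's matchings. Likewise, $Y$ is determined by $\mathcal D$ and Bob's matchings. Thus, *given $\mathcal D$, the inputs are independent*.

**Step 3: The graph $\Gamma$.** For a block $f$ of Alice, let $\alpha_f$ be the vertex matched in $f$ to the unique vertex of $f\cap U_u$. It is uniform on the opposite side of $f$. Define $\beta_g$ in the same way for Bob's blocks.

Join $(f,\alpha)$ to $(g,\beta)$ if $\alpha$ and $\beta$ are connected by a path of at most $r-h$ public edges. Call this graph $\Gamma_0$. Obtain $\Gamma$ by deleting all pairs whose degree in $\Gamma_0$ exceeds $K$. Both graphs are determined by $\mathcal D$.

Given the taut walk, let $f$ be the block of the edge $(w_{h-1},w_h)$, and let $g$ be the block of $(w_r,w_{r+1})$. Call the outcome *exposed* if $f$ belongs to Alice, $g$ belongs to Bob, and $((f,w_h),(g,w_r))\in\Gamma$. In this case $\alpha_f=w_h$ and $\beta_g=w_r$. Applying Lemma 6.2 for each value of $\mathcal D$, the probability of an exposed outcome is $O(KB/m)$.

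**Step 4: Most outcomes are exposed.** Fix a typical $G$ on which the protocol produces a taut walk of length $r+h$. Only the partition is now random. It remains to show that the outcome is exposed with probability at least $1/2$.

For $k\ge1$, a ball of radius $k$ has at most $1+\sum_{j=1}^kD^{j-1}\le3D^{k-1}$ vertices in any one class. Two given edges are mates with probability at most $4m/N$. This remains true if we condition on a group that contains neither of them. Hence, for any edge $a$ and vertex $z$,
$$\mathbb P(\text{a mate of }a\text{ has an end within distance }k\text{ of }z)=O(mD^k/n),\tag{3}$$
also conditionally on a group that does not contain $a$.

Let $F$ be the set of edges of $G'$ with an end in $U_v$, so that $|F|\le D^h$. Consider two bad events.

- (E1) A mate of $(w_{h-1},w_h)$ has an end within distance $r$ of $u$ or of $v$.
- (E2) A mate of an edge of $F$ has an end within distance $r-h$ of a vertex of $f$.

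By (3), (E1) has probability $O(m\epsilon)$. If (E1) does not occur, then by (2) the group of $f$ contains no edge of $F$. Condition on this group. The block $f$ has at most $4m$ vertices, so by (3) the event (E2) has probability
$$O(D^h\cdot m\cdot mD^{r-h}/n)=O(m^2\epsilon)=O(1/b).$$
So with probability at least $1/2$ neither these events nor their symmetric counterparts occur. Assume this from now on.

By (2) and (E1), the only vertex of $f$ in $U_u$ is $w_{h-1}$, and no vertex of $f$ is within distance $r-1$ of $v$. Every vertex of $Z_v$ is within distance $h$ of $v$ or is an end of a mate of an edge of $F$. Together with (E2), this shows that $f$ is disjoint from $T_v$. So $f$ belongs to Alice. Symmetrically, $g$ belongs to Bob.

For $h\le i<r$ we have $w_i\in T_u$ and $w_{i+1}\in T_v$, so the edge $(w_i,w_{i+1})$ is public. Therefore $(f,w_h)$ and $(g,w_r)$ are adjacent in $\Gamma_0$.

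Finally, let $(g',\beta)$ be any neighbor of $(f,w_h)$ in $\Gamma_0$, and let $y$ be the vertex of $g'\cap U_v$. The edge $(y,\beta_{g'})$ lies in $F$, and $dist(w_h,\beta)\le r-h$. Since (E2) does not occur, $\beta=\beta_{g'}$. So this edge lies on a walk of length at most $(r-h)+1+(h-1)=r$ from $w_h$ to $v$, which by (2) is a shortest path. By (b) there are at most $K$ such edges, and each of them determines $g'$. Thus $(f,w_h)$ has degree at most $K$ in $\Gamma_0$. By symmetry so does $(g,w_r)$, and the outcome is exposed. ∎

### 6.4 Distinguishing the Two Instances

For a transcript $\pi$ of the simulation, let $\mathcal A_\pi\subseteq\{\pm1\}^{V(X)}$ be the set of tag vectors on which Alice sends her part of $\pi$ when Bob sends his. This set depends only on $X$ and $\pi$. Define $\mathcal B_\pi$ likewise for Bob.

Fix an order on $V$. For a tag vector $\sigma$ and $z\in V(X)$, the *bias* $\mu_z$ is the average of $\sigma'_z$ over those $\sigma'\in\mathcal A_\pi$ that agree with $\sigma$ before $z$. If there are none, set $\mu_z=0$. Alice can compute all her biases from her input and $\pi$. By the chain rule, for $\sigma\in\mathcal A_\pi$,
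$$\prod_{z\in V(X)}(1+\mu_z\sigma_z)=2^{|V(X)|}/|\mathcal A_\pi|\ \ge\ 1.\tag{4}$$

Call $\sigma\in\mathcal A_\pi$ *quiet* if $\sum_{z\in O}\mu_z^2\le1/b$. Define Bob's biases and quiet vectors in the same way. Let $\eta(G)$ be the probability, over the tags of the plain instance, that the tags of some player are not quiet for the actual transcript.

**Lemma 6.4** $\mathbb E[\eta(G)\cdot\mathbf 1_{G\text{ is typical}}]=O(1/b)$.

**Proof:** Fix $G$ and $\pi$, and reveal a uniformly random $\sigma$ in order. We have $\frac12(\sqrt{1+\mu}+\sqrt{1-\mu})\le\exp(-\mu^2/8)$. So the partial products of $\sqrt{1+\mu_z\sigma_z}\cdot\exp(\mu_z^2/8)$ form a supermartingale. By (4) and Markov's inequality,
$$\mathbb P\Big(\sigma\in\mathcal A_\pi\text{ and }\sum_{z\in V(X)}\mu_z^2>\Lambda\Big)\le\exp(-\Lambda/8).$$
Take $\Lambda=8(T+\ln n)=O(b^2)$ and sum over the $2^T$ transcripts. With probability at least $1-2/n$, the squared biases of each player for the actual transcript sum to at most $\Lambda$.

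Consider the following protocol. The players run the simulation with common random tags. If Alice's sum is at most $\Lambda$, she picks each $z\in V(X)$ with probability $\mu_z^2/\Lambda$, and nothing with the remaining probability. She asks Bob whether her vertex lies in $V(Y)$. Bob then does the same.

A player whose sum is at most $\Lambda$ and whose tags are not quiet finds a vertex of $O$ with probability at least $1/(b\Lambda)$. On the other hand, Lemma 6.3 applies for every fixed choice of the tags and of the sampling coins. Hence the expectation in the lemma is at most $2/n+b\Lambda\cdot O(b^{-4})=O(1/b)$. ∎

**Lemma 6.5** *Fix a typical $G$. Let $\delta_{\rm plain}$ be the probability, over the tags, that $\Pi$ drops $e$ in the plain instance. Let $\delta_{\rm bridge}$ be the probability that it drops the bridge in the bridge instance. Then*
$$\delta_{\rm plain}\le\delta_{\rm bridge}+3\eta(G)+O(b^{-1/2}).$$

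**Proof:** Write $\eta=\eta(G)$ and $\gamma=\sqrt{\exp(1/b)-1}\le1$. Let $Q(\pi)$ be the probability of the transcript $\pi$ when the two players have *independent* uniform tags. It is the product of the densities of $\mathcal A_\pi$ and $\mathcal B_\pi$, and $\sum_\pi Q(\pi)=1$. We consider only transcripts with $Q(\pi)>0$, as no others can occur.

For $o\in\{\pm1\}^O$, let $\phi(o)$ be $2^{|O|}$ times the fraction of $\mathcal A_\pi$ that is quiet and equals $o$ on $O$. Define $\psi(o)$ likewise for $\mathcal B_\pi$. Given the tags on $O$, the remaining tags of the two players are independent. Therefore, with $o$ uniform,
$$\mathbb P_{\rm plain}(\pi,\text{ both quiet})=Q(\pi)\,\mathbb E[\phi(o)\psi(o)],\qquad \mathbb P_{\rm bridge}(\pi)\ge Q(\pi)\,\mathbb E[\phi(o)\psi(-o)].\tag{5}$$

We claim that $\|(\phi-1)^+\|_2\le\gamma$. Generate a tag vector in order, giving the tag of $z$ the conditional mean $\mu_z$, with one exception. If $z\in O$ and $\sum_{z'\in O,\,z'\le z}\mu_{z'}^2>1/b$, use mean 0 instead. Every quiet vector of $\mathcal A_\pi$ is generated with probability $1/|\mathcal A_\pi|$. So $\phi\le\Phi$, where $\Phi$ is the density of the generated tags on $O$ with respect to the uniform distribution.

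Generate each tag outside $O$ by comparing its conditional probability with its own independent uniform number from $[0,1]$, and fix these numbers. The density on $O$ then becomes $\prod_{z\in O}(1+\nu_zo_z)$, where $\nu_z$ depends only on earlier coordinates of $o$, and $\sum_z\nu_z^2\le1/b$. For uniform $o$, the partial products of $(1+\nu_zo_z)^2/(1+\nu_z^2)$ form a martingale. So this density has second moment at most $\exp(1/b)$. By convexity the same holds for its average $\Phi$. Since $\mathbb E\,\Phi=1$, we get $\|\Phi-1\|_2\le\gamma$, and the claim follows. The same bound holds for $\psi$.

Put $\phi_1=\min(\phi,1)$, $\psi_1=\min(\psi,1)$ and $c_\pi=\mathbb E[\phi_1\psi_1]\in[0,1]$. The claim gives
$$\mathbb E[\phi\psi]\le c_\pi+2\gamma+\gamma^2\le c_\pi+3\gamma .$$
Since $xy\ge x+y-1$ for $x,y\in[0,1]$, we also have
$$\mathbb E[\phi(o)\psi(-o)]\ge\mathbb E\,\phi_1+\mathbb E\,\psi_1-1\ge1-2(1-c_\pi).$$

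Summing the first part of (5) over all $\pi$ yields $\sum_\pi Q(\pi)(1-c_\pi)\le\eta+3\gamma$. Let $\delta$ be the total $Q$-probability of the transcripts in which neither player selects the edge. Summing (5) over these transcripts gives
$$\delta_{\rm plain}\le\delta+\eta+3\gamma,\qquad\delta_{\rm bridge}\ge\delta-2(\eta+3\gamma).$$
As $\gamma=O(b^{-1/2})$, the lemma follows. ∎

### 6.5 The Number of Rounds

**Theorem 6.6** *Let $n$ be sufficiently large, $r\ge1$ and $b\ge\log n$. Consider a randomized $r$-round algorithm with $b$-bit messages. Suppose that on every $n$-vertex graph, with probability at least $2/3$, it outputs at most $S$ edges that form a subgraph with the same connected components as the input. Then*
$$S\ \ge\ \frac n{20}\left(\frac n{b^{21}}\right)^{1/r}.$$

**Proof:** Put $x=(n/b^{21})^{1/r}$. If $x<3$, a path shows that $S\ge n-1\ge nx/20$. Otherwise $D\ge3$ and $D\ge3x/4$.

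Lemmas 6.1, 6.4 and 6.5 hold for every fixed choice of the coins, with absolute constants. We average them over the coins. A bridge is dropped with probability at most $1/3$. So, for every $u$ and every port of $u$, the edge at this port is dropped in the plain instance with probability at most $1/3+O(b^{-1/2})$.

The graph $G$ has $D^2N$ edges, so the expected output size is at least $(2/3-o(1))D^2N$. By assumption it is at most $S+D^2N/3$. Hence
$$S\ge(1/3-o(1))D^2N\ge(1/16-o(1))\,nx.\qquad∎$$

A dynamic algorithm with quiescence time $r$ yields a static $r$-round algorithm: start from the empty graph and insert all edges at once. This covers asynchronous algorithms that send at most $b$ bits per edge in each cycle, because the lock-step schedule is admissible. By Markov's inequality it also covers algorithms that are always correct and have a bound on the *expected* size. Solving the inequality of Theorem 6.6 for $r$ gives the following corollary.

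**Corollary 6.7** *Consider a static or fully dynamic algorithm with $b$-bit messages, $b\ge\log n$, and running time or quiescence time $r\ge1$. Suppose that with probability at least $2/3$ it produces a spanner with at most $C\cdot n^{1+1/t}$ edges, where $C\ge1$. Then*
$$r\ \ge\ t\cdot\frac{\log n-21\log b}{\log n+t\log(20C)}\ \ge\ t-\frac{21\,t\log b+t^2\log(20C)}{\log n}.$$
*In particular, let $b=O(\log n)$ and $C=O(1)$. Then $r\ge t$ for $t=o(\sqrt{\log n})$. For all $t\le\log n$ we have $r\ge t-O(t^2/\log n)$ and $r=\Omega(t)$.*

**Remark:** The term $t^2/\log n$ cannot be removed. For $t'=t-\lfloor t^2/(2\log n)\rfloor$ we have $n^{1/t'}\le2n^{1/t}$. So our algorithms, run with $t'$, maintain a $(2t-1)$-spanner of expected size $O(n^{1+1/t})$ with quiescence time $t'$.

**Remark:** If vertices are told the identifiers of their neighbors, they save at most one round. The lower bound is then $t-1$, which is the value obtained in [12] under the girth conjecture.

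**Remark:** Removing the bound on message size from Theorem 6.6 would prove the girth conjecture, up to a factor $n^{o(1)}$. With unbounded messages, a vertex learns in $r$ rounds all cycles of length at most $2r$ through it. Dropping the lexicographically largest edge of each such cycle preserves connectivity and leaves girth greater than $2r$ (see [11]).

## 7 Open Questions

1. Our algorithms are randomized, so the question of derandomization raised in [12] remains open. To our knowledge, even the static deterministic constructions with small messages need polylogarithmically many rounds for general $t$ [16].

2. Our size bound $O(n^{1+1/t})$ holds in expectation, and the high-probability bound is larger by a factor of $\log^{1-1/t}n$. Can this factor be removed without increasing the quiescence time?

3. Is quiescence time $t$ attainable against an adaptive adversary in an asynchronous network, or by an algorithm that stops communicating once the network is stable?
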